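# A SHORT PROOF OF CRAMÉR'S ESTIMATE FOR A REFLECTED LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

For a Lévy process satisfying Cramér's condition, a theorem of Doney and Maller gives the exact exponential tail of the measure governing the heights of the excursions above the infimum, together with a Poisson limit for the number of high excursions. We give a short proof, based on the mean number of excursions during which the unreflected process exceeds a given level. One argument covers all types of path behavior, and the limiting constant appears directly as a Laplace transform.

*AMS subject classifications.* 60G51, 60G17.
*Key words and phrases.* Reflected process, Cramér's estimate, excursion height, potential measure, Poisson limit theorem.

**1. Introduction.** Subtracting from a random walk its running minimum produces the waiting times of a single-server queue, or the segmental scores used in sequence analysis. The large values of this reflected process occur during a few high excursions from 0. Under Cramér's condition, Iglehart [8] found the tail of the height of an excursion, and a Poisson approximation for the number of high excursions follows from it. Karlin and Dembo [9] treated further models, and Doney and Maller [6] stated the result for a general Lévy process. It is Theorem 1 below.

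Doney and Griffin [5] later pointed out that equation (15) of [6] is not justified. Their proof of the tail estimate, which also applies beyond the Cramér case, is the simplest complete one that we know of. It uses a classification of the processes with finite excursion measure, a formula for the Lévy measure of the ladder height process in terms of excursions, and a splitting of that process into two independent subordinators. Three cases are then treated by different arguments, and in two of them the constant is found by evaluating an iterated limit.

The proof given here needs none of these steps. Like [5] and [6], it starts from Cramér's estimate for the *unreflected* process [2] and the basic facts of excursion theory. The rest consists of a geometric series, a convolution identity and the monotonicity of a tail.

**2. The random walk case.** This section explains the idea and is not used in the proof. Let $S$ be a nonlattice random walk with negative mean and $E(e^{\gamma S_1})=1$ for some $\gamma>0$. Write $h_i$ for the height of its $i$th excursion above the minimum, and $H_i$ for the absolute value of its $i$th strict descending ladder height, with $H_0=0$. The classical estimate (see [7], Chapter XII) says that $p(x)=P(\sup_n S_n>x)$ satisfies $e^{\gamma x}p(x)\to C<\infty$.

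Iglehart decomposes $p(x)$ at the end of the first excursion. Consider instead

$$g(x)=E\,\#\{i\ge 1: h_i>x+H_{i-1}\},$$

the mean number of excursions during which $S$ exceeds $x$. After each such excursion, the chance of another is at most $p(x)$, so $g(x)\sim p(x)$. Since counts are additive,

$$P(h_1>x)=g(x)-Eg(x+H_1).$$

This gives Iglehart's estimate $e^{\gamma x}P(h_1>x)\to C\{1-E(e^{-\gamma H_1})\}$. On integration it also gives

$$\int_x^\infty P(h_1>u)\,du=\int_0^\infty g(x+v)P(H_1>v)\,dv. \tag{1}$$

A Lévy process need not have a first excursion, but we will see that it always satisfies an exact analogue of (1).

**3. The Lévy process case.** Let $X$ be a Lévy process with $X_0=0$ and $EX_1\in(-\infty,0)$, and suppose that

$$E(e^{\gamma X_1})=1\qquad\text{for some }\gamma\in(0,\infty).$$

We assume that $X$ is nonlattice, that is, it does not live on $\ell\mathbb Z$ for any $\ell>0$. This assumption is tacit in [6] and cannot be dropped; see Remark 3.

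Put $\psi(x)=P(\sup_{t\ge0}X_t>x)$, and let $H^+$ be the (killed) increasing ladder height process. The estimate of Bertoin and Doney [2] is

$$\lim_{x\to\infty}e^{\gamma x}\psi(x)=C^*:=\frac{\beta}{\gamma m}, \tag{2}$$

where $\beta=-\log P(H_1^+<\infty)$ and $m=E(H_1^+e^{\gamma H_1^+};H_1^+<\infty)$. If $m=\infty$, then $C^*=0$.

The reflected process is $Y=X-I$, where $I_t=\inf_{u\le t}X_u$. Let $L^{-1}$ be the right-continuous inverse of its local time at 0, and let $H_s=-X(L_s^{-1})$. The excursion at local time $s$ occupies the interval $[L_{s-}^{-1},L_s^{-1})$. Its height $h_s$ is the supremum of $Y$ over this interval, with $h_s=0$ if the interval is empty. We use the following standard facts ([1], Chapters IV and VI).

(a) On the interval $[L_{s-}^{-1},L_s^{-1})$ we have $X=Y-H_{s-}$. Outside all these intervals, $X=I\le0$.

(b) Since $X$ drifts to $-\infty$, both $H$ and $L^{-1}$ are unkilled subordinators increasing to $\infty$, and $\alpha^*:=EL_1^{-1}\in(0,\infty)$. (Remark 2 checks that $\alpha^*$ is finite.)

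(c) The nonzero triples $(h_s,\Delta H_s,\Delta L_s^{-1})$ form a Poisson point process. The characteristic measure $\eta$ of the heights satisfies $\overline\eta(x):=\eta((x,\infty))<\infty$ for $x>0$.

For a nonnegative predictable process $Z$ and $x>0$, the compensation formula ([1], page 7) then reads

$$E\,\#\{s:h_s>x+Z_s\}=E\int_0^\infty\overline\eta(x+Z_s)\,ds. \tag{3}$$

Finally, let $\phi(\theta)=-\log E(e^{-\theta H_1})$, and let $N(y,t)$ be the number of excursions of $Y$ of height greater than $y$ completed by time $t$.

THEOREM 1. (i) *We have*

$$\lim_{x\to\infty}e^{\gamma x}\overline\eta(x)=K^*:=\phi(\gamma)C^*=\frac{\phi(\gamma)\beta}{\gamma m}.$$

(ii) *If $t,y\to\infty$ and $te^{-\gamma y}\to c<\infty$, then $N(y,t)$ converges in law to a Poisson variable with mean $cK^*/\alpha^*$. In particular, for $K^*>0$ and $c=\alpha^*\lambda/K^*$, the limit is* Poisson$(\lambda)$. *The same holds if the excursion in progress at time $t$ is included in the count.*

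PROOF. For $x>0$, let

$$\nu_x=\#\{s:h_s>x+H_{s-}\}\qquad\text{and}\qquad G(x)=E\nu_x.$$

By (a), $\nu_x$ counts the excursions during which $X$ exceeds $x$, so $P(\nu_x\ge1)=\psi(x)$. On $\{\nu_x\ge1\}$ there is a first such excursion, because $\overline\eta(x)<\infty$. Its local time $T$ is a stopping time, and any later one, at local time $T+s$, satisfies

$$h_{T+s}>x+H_{(T+s)-}\ge x+(H_{(T+s)-}-H_T).$$

By the strong Markov property, given $T<\infty$, the process $(h_{T+s},H_{T+s}-H_T)_{s>0}$ is a copy of $(h_s,H_s)_{s>0}$. Hence $P(\nu_x\ge k+1)\le\psi(x)P(\nu_x\ge k)$, and so

$$\psi(x)\le G(x)\le\sum_{k\ge1}\psi(x)^k. \tag{4}$$

It follows from (2) that $e^{\gamma x}G(x)\to C^*$.

On the other hand, (3) with $Z_s=H_{s-}$ gives

$$G(x)=\int_{[0,\infty)}\overline\eta(x+z)\,V(dz),\qquad\text{where }V(dz)=\int_0^\infty P(H_s\in dz)\,ds. \tag{5}$$

To invert this relation, let $\mathsf d$ and $\Pi$ be the drift and Lévy measure of $H$, and define a measure on $[0,\infty)$ by

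$$\mu(dv)=\mathsf d\,\delta_0(dv)+\Pi((v,\infty))\,dv.$$

For $\theta>0$, the Lévy–Khintchine formula and the definition of $V$ give

$$\int e^{-\theta v}\mu(dv)=\frac{\phi(\theta)}{\theta}\qquad\text{and}\qquad\int e^{-\theta z}V(dz)=\frac1{\phi(\theta)}.$$

The product of these transforms is $1/\theta$, so $\mu*V$ is Lebesgue measure on $[0,\infty)$. By (5) and Tonelli's theorem, we obtain the analogue of (1):

$$F(x):=\int_x^\infty\overline\eta(u)\,du=\int_{[0,\infty)}G(x+v)\,\mu(dv). \tag{6}$$

As $x\to\infty$, $e^{\gamma(x+v)}G(x+v)\to C^*$ uniformly in $v\ge0$, and the measure $e^{-\gamma v}\mu(dv)$ has finite mass $\phi(\gamma)/\gamma$. Thus (6) yields

$$e^{\gamma x}F(x)\to C^*\phi(\gamma)/\gamma=K^*/\gamma.$$

Since $\overline\eta$ is nonincreasing, for $\varepsilon>0$ and large $x$ we have

$$F(x)-F(x+\varepsilon)\le\varepsilon\,\overline\eta(x)\le F(x-\varepsilon)-F(x). \tag{7}$$

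Therefore

$$K^*\frac{1-e^{-\gamma\varepsilon}}{\gamma\varepsilon}\le\liminf_{x\to\infty}e^{\gamma x}\overline\eta(x)\le\limsup_{x\to\infty}e^{\gamma x}\overline\eta(x)\le K^*\frac{e^{\gamma\varepsilon}-1}{\gamma\varepsilon},$$

and letting $\varepsilon\downarrow0$ proves (i).

To prove (ii), fix $0<a<1/\alpha^*<b$, and put $M_r=\#\{s\le rt:h_s>y\}$ for $r\in\{a,b\}$. By (c) and (i), $M_r$ is a Poisson variable with mean $rt\,\overline\eta(y)\to rcK^*$. By the law of large numbers, the event $\{L^{-1}_{at}<t<L^{-1}_{bt}\}$ has probability tending to 1. On this event $M_a\le N(y,t)\le M_b$, whether or not the excursion in progress is included. So, for each integer $k\ge0$,

$$P(M_b\le k)-o(1)\le P(N(y,t)\le k)\le P(M_a\le k)+o(1).$$

Let $t,y\to\infty$, and then let $a$ and $b$ tend to $1/\alpha^*$. □

REMARK 2. The finiteness of $\alpha^*$ is taken as known in [6]. Here is a direct check. Let $\rho=\inf\{s:H_s>1\}$, which is a.s. positive. Then $X_u\ge-1$ for all $u<L_\rho^{-1}$. Also $q:=E(e^{\gamma X_1/2})<1$, by the strict form of Jensen's inequality. Wald's identity and Markov's inequality now give

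$$\alpha^*E\rho=EL_\rho^{-1}\le\int_0^\infty P(X_u\ge-1)\,du\le e^{\gamma/2}\int_0^\infty q^u\,du<\infty.$$

REMARK 3. The nonlattice assumption enters only through (2). If $X$ lives on $\ell\mathbb Z$, then $\overline\eta$ is constant between lattice points, so $e^{\gamma x}\overline\eta(x)$ cannot have a finite positive limit.

REMARK 4. The brevity of the proof is not due to the restriction to Cramér's case. Relations (4) and (6) hold whenever $X$ drifts to $-\infty$. Suppose then, as in the direct half of Theorem 1.1 of [5], that $\psi(x+v)/\psi(x)\to e^{-\theta v}$ for some $\theta>0$ and all $v$. For large $x$ we have $\psi(x+1)\le e^{-\theta/2}\psi(x)$. By (4) and the monotonicity of $\psi$, it follows that $G(x+v)\le2e^{-\theta(v-1)/2}\psi(x)$ for large $x$ and all $v\ge0$. Dominated convergence in (6) gives $F(x)/\psi(x)\to\phi(\theta)/\theta$, and (7) gives the conclusion of [5], namely $\overline\eta(x)/\psi(x)\to\phi(\theta)$.

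REMARK 5. The individual tools are known. The identity for $\mu*V$ is classical, and underlies the stationary overshoot law of a subordinator; see [3]. Step (7) is the usual monotone density argument ([4], Section 1.7). The comparison with deterministic local times in (ii) is routine, and is used, for example, in [10]. We include it because the local time at $t$ is not independent of the heights.

The closest earlier arguments are in [5]. For the converse implication, from $\overline\eta$ to $\psi$, Doney and Griffin apply the compensation formula to the *first* excursion during which $X$ exceeds $x$. In comparing the Lévy measures of $X$ and $H^+$, they also integrate an identity of Vigon to obtain a formula of the same shape as (6). The point of the present proof is to count *all* the excursions during which $X$ exceeds $x$. By (4), this changes nothing asymptotically. It removes the constraint on the past supremum from the compensation formula and leaves the convolution (5), which can be inverted exactly.
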